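\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Specializations of the Lawrence--Krammer--Bigelow representation]
{Lawrence--Krammer--Bigelow representation of braid groups and positive conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krammer proved that the Lawrence--Krammer--Bigelow representation of the braid group $\B_n$ remains faithful for all $n$ when its parameter $q$ takes a real value in $(0,1)$, the second parameter $t$ being formal. We find all complex values of $q$ with this property. They are the transcendental numbers and the algebraic numbers $q\neq1$ that have a positive real Galois conjugate. For every other value we construct a kernel, using a meander whose intersection polynomial vanishes identically in $t$.
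\end{abstract}

\maketitle

\section{Introduction}

Artin's braid group $\B_n$ \cite{Artin} has generators $\s_1,\dots,\s_{n-1}$ and relations
$$
\s_k\s_{k+1}\s_k=\s_{k+1}\s_k\s_{k+1},\qquad \s_k\s_l=\s_l\s_k\quad(|k-l|>1).
$$
It is the mapping class group of a disc with $n$ punctures, $\s_k$ being the half-twist about the segment from the $k$th puncture to the next one. Its Burau representation depends on one parameter. It is faithful for $n=3$ \cite{MaPe} and, by the recent preprint \cite{BBB}, for $n=4$. It is not faithful for $n\geq5$ \cite{Moody,LP,Big99}.

Bharathram and Birman \cite{BB} asked for which complex values of the parameter the Burau representation of $\B_3$ stays faithful. Morier-Genoud, Ovsienko and Veselov \cite{MGOV} showed that the exceptional values are the negatives of $1$ and of the poles of the $q$-rationals of \cite{MGO}. They confined these values to an annulus, and the sharp annulus that they conjectured was obtained in \cite{EGMS}. They also asked for the arithmetic nature of the poles, and observed one constraint: since $q$-rationals have positive coefficients, a pole has no positive real Galois conjugate. This constraint is far from characterizing the poles, which are moreover algebraic units.

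We study the same problem for a representation that is faithful on all braid groups. The \emph{Lawrence--Krammer--Bigelow representation} $\rho_n$ \cite{Law,Big01,Kra} acts on the free $\Z[q^{\pm1},t^{\pm1}]$-module with basis $x_{ij}$, $1\le i<j\le n$, by Krammer's formulas
\begin{equation}\label{LKB}
\begin{array}{ll}
\s_k x_{k,k+1}=tq^2x_{k,k+1},&\\[2pt]
\s_k x_{ik}=(1-q)x_{ik}+qx_{i,k+1},& i<k,\\[2pt]
\s_k x_{i,k+1}=x_{ik}+tq^{k-i+1}(q-1)x_{k,k+1},& i<k,\\[2pt]
\s_k x_{kj}=qx_{k+1,j}+tq(q-1)x_{k,k+1},& k+1<j,\\[2pt]
\s_k x_{k+1,j}=x_{kj}+(1-q)x_{k+1,j},& k+1<j,\\[2pt]
\s_k x_{ij}=x_{ij}+tq^{k-i}(q-1)^2x_{k,k+1},& i<k<k+1<j,\\[2pt]
\s_k x_{ij}=x_{ij},& j<k\ \text{ or }\ k+1<i.
\end{array}
\end{equation}
Here $q$ is the Burau parameter. For $q_0\in\C^*$ let $\rho_n^{q_0}$ be the representation over $\C(t)$ obtained by putting $q=q_0$. Our question is the following.

\smallskip
\emph{For which $q_0$ is $\rho_n^{q_0}$ faithful for every $n$?}
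\smallskip

Krammer \cite[Theorem B]{Kra} proved that this is so for real $q_0\in(0,1)$. He commented that a proof of faithfulness seems to require inequalities. Our main result shows that his positivity hypothesis is indeed the only source of faithful values.

\begin{thm}\label{Main}
The representations $\rho_n^{q_0}$ are faithful for all $n$ if and only if either $q_0$ is transcendental, or $q_0\neq1$ is algebraic and has a positive real Galois conjugate. For every other $q_0\in\C^*$, the representation $\rho_n^{q_0}$ is unfaithful for all sufficiently large~$n$.
\end{thm}

The ``if'' part is an easy consequence of Krammer's theorem; the converse is the new statement. For instance, $\frac12$ and $-\frac{1+\sqrt5}{2}$ are faithful values, while $-\frac12$, $2i$ and $-\frac{3+\sqrt5}{2}$ are not. The kernel that we construct persists under every specialization of~$t$.

The role of the $q$-rationals is played by certain polynomials $P(q,t)$ attached to meanders, defined in the next section. They are instances of Bigelow's intersection pairing \cite{Big01}. Let the \emph{singular set of meanders} $\Sigma_\infty\subset\C^*$ consist of those $q_0$ for which $P(q_0,t)$ vanishes identically in $t$, for at least one meander.

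\begin{thm}\label{Zeros}
The set $\Sigma_\infty$ consists of $1$ and of all non-zero algebraic numbers without a positive real Galois conjugate.
\end{thm}

Thus the constraint noticed in \cite{MGOV} for three strands becomes a complete answer when the number of strands is unrestricted.

The proof has two steps. The idea of obtaining a kernel from a vanishing intersection number goes back to Moody, Long--Paton and Bigelow \cite{Moody,LP,Big99}. They apply it to twists, which act in the Burau representation as the identity plus an operator of rank one. This fails for $\rho_n$, where the rank grows with $n$. We replace twists by elements of the Burau kernel of $\B_5$, for which the rank is at most $10$. One scalar equation then produces a subgroup with solvable image, and we conclude as in \cite{Sch,MGOV}.

The second step is to solve this equation. The polynomial $P$ is the sum of a square and of a part that is additive when meanders are chained together. For the simplest meanders the additive part has a definite sign at each real conjugate of $q_0$, even a negative one. We show how to reverse all the signs at a negative conjugate, and then treat the conjugates simultaneously by weak approximation.

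\section{Meanders and their polynomials}

In this section we define the polynomials, relate them to $\rho_n$, and describe three operations that allow us to compute them.

\subsection{The main definition}

Let $T\subset\C$ be a smooth embedded oriented arc with endpoints off the real axis. Suppose that it crosses $\R$ orthogonally at points $z_1,\dots,z_l$, $l\ge1$, numbered along $T$, and that the first crossing is upward. The subarcs between consecutive crossings are called \emph{arches}. An arch \emph{covers} the points of the region that it bounds together with a segment of $\R$.

\begin{defn}
A \emph{meander} is such an arc together with a finite set of punctures in $\C\setminus(T\cup\R)$, such that every arch covers at least one puncture and no arch covers an endpoint of $T$.
\end{defn}

Fix an integer $a_1$, equal to $0$ unless stated otherwise. Put $a_{i+1}=a_i\pm k$, where $k$ is the number of punctures covered by the arch from $z_i$ to $z_{i+1}$. The sign is $+$ if the arch runs counterclockwise around the region it covers, and $-$ otherwise. The \emph{weight} of $z_i$ is
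$$
w_i=(-1)^{i-1}q^{a_i}.
$$
For points $z,z'$ of $T$, with $z$ preceding $z'$, let $\pi\theta(z,z')$ be the argument of $z'-z$. For $z=z'$ take the argument of the tangent vector. We choose the continuous branch with $\theta(z_1,z_1)=\frac12$, and write $\theta_{ij}=\theta(z_i,z_j)$. Then $\theta_{ii}\in\frac12+\Z$, and $\theta_{ij}\in\Z$ for $i<j$.

\begin{defn}
The polynomials of a meander are
\begin{equation}\label{AP}
A=\sum_i w_i,\qquad
P=\sum_i w_i^2\,t^{\theta_{ii}-\frac12}+(1+t^{-1})\sum_{i<j}w_iw_j\,t^{\theta_{ij}}.
\end{equation}
Since $P(q,1)=A(q)^2$, there are Laurent polynomials $\Omega$ and $\check\Omega$ such that
\begin{equation}\label{Om}
2P=(1+t)A^2+(1-t)\Omega,\qquad 2tP=(1+t)A^2+(1-t)\check\Omega.
\end{equation}
\end{defn}

\begin{ex}\label{Bump}
A vertical segment with one crossing, denoted by $I$, has
$$
A=P=\Omega=1,\qquad \check\Omega=-1.
$$
A single counterclockwise arch covering $k$ punctures has
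$$
A=1-q^k,\qquad P=(1-q^k)(1-tq^k).
$$
\end{ex}

\subsection{Relation with the representation}

Put
$$
R=\Z\bigl[q^{\pm1},t^{\pm1},(1-tq^2)^{-1},(1+tq)^{-1}\bigr].
$$
By \eqref{LKB}, the generator $\s_k$ acts modulo $x_{k,k+1}$ by a matrix $\phi$ that does not involve $t$ and satisfies $(\phi-1)(\phi+q)=0$. Hence $tq^2$ is a simple eigenvalue of $\s_k$, with eigenvector $x_{k,k+1}$. The corresponding left eigenvector $\xi_k$, normalized by $\xi_k(x_{k,k+1})=1$, is defined over $R$. At $t=0$ it becomes the coordinate form $x^*_{k,k+1}$.

Every arc $\alpha$ joining two punctures is the image of the $k$th standard segment under some braid $g$. We put
$$
v_\alpha=g\,x_{k,k+1},\qquad \xi_\alpha=\xi_k\,g^{-1}.
$$
These are the $tq^2$-eigenvectors of the half-twist about $\alpha$. They are well defined up to units of $R$.

Given a meander, let $N$ be a segment of $\R$ containing all crossings in its interior. Declare the four endpoints of $T$ and $N$ to be punctures. We may also add further punctures covered by no arch, and bend $N$ near its endpoints. Then $T$ and $N$ are arcs in a large disc with $n$ punctures. The following statement is a reformulation of Bigelow's formula for the noodle--fork pairing \cite{Big01}.

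\begin{prop}\label{Pairing}
The element $\xi_N(v_T)$ is divisible by $P$ in the ring $R$. If two arcs $\alpha,\beta$ are disjoint, endpoints included, then $\xi_\alpha(v_\beta)=0$.
\end{prop}

\begin{proof}
Consider the space of unordered pairs of distinct points of the punctured disc. Equip it with the local system whose monodromy is $q$ when one point encircles a puncture, and $-t$ when the two points are exchanged, both counterclockwise. By \cite[Section 4]{Big01}, its second homology over $\Q(q,t)$ is the representation $\rho_n$. (Bigelow's $t$ is our $-t$.)

Let $T'$ be a parallel copy of $T$ on its right. By \cite[Section 2]{Big01}, a fixed non-zero multiple of the surface $T\times T'$ can be closed up to a compact cycle, by changing it only where one of the two points is near an endpoint of $T$. The class of this cycle is a $tq^2$-eigenvector of the half-twist about $T$.

The pairs of points of $N$ form a properly embedded surface, so intersection with it is a linear form on homology. The half-twist about $N$ preserves this surface and turns it through $\pi$ together with the two endpoints of $N$. Hence the form is a left eigenvector with the same eigenvalue.

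Both constructions are $\B_n$-equivariant up to signed monomials. Therefore the intersection number equals $\xi_N(v_T)$, up to a unit of $R$ and a factor independent of the arcs. This factor is non-zero by the computation below, applied to a single crossing. For disjoint arcs the surfaces do not meet, which gives the second claim.

For a meander, the surfaces meet at the points $\{z_i,z_j'\}$. Let $\pi b_{ij}$ be the argument of $z_j'-z_i$, continued along $T\times T'$. Up to a common factor, the monodromy at this point is $q^{a_i+a_j}(-t)^{b_{ij}}$. The intersection sign is the product of the signs of the two crossings and of $(-1)^{b_{ij}}$, which records the order of the two points on $N$. So the point contributes $w_iw_jt^{b_{ij}}$. We have
$$
b_{ii}=\theta_{ii}-\tfrac12,\qquad b_{ij}=\theta_{ij},\qquad b_{ji}=\theta_{ij}-1\qquad(i<j),
$$
and the sum of the contributions is $P$.

Thus $\xi_N(v_T)=ucP$, where $u$ is a unit of $R$ and $c\in\Q(q,t)$ depends only on $n$. Taking the meander $I$ shows that $c\in R$.
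\end{proof}

\subsection{Operations on tiles}

A \emph{tile} is a meander lying, with its punctures, in a rectangle symmetric about $\R$, whose arc runs from the bottom side to the top side and is vertical near its ends. The total turning of such an arc is zero. The simplest tile is $I$.

Let $G^*$ be the reflection of a tile $G$ in a vertical line. The reflection replaces $a_i$ by $-a_i$ and $\theta$ by $1-\theta$. Together with \eqref{AP} and \eqref{Om}, this gives the following.

\begin{prop}[Mirror]\label{Mirror}
One has
$$
A(G^*)(q)=A(G)(q^{-1}),\qquad P(G^*)(q,t)=P(G)(q^{-1},t^{-1}),
$$
and $\check\Omega(G^*)(q,t)=-\Omega(G)(q^{-1},t^{-1})$.
\end{prop}

Now take tiles $G_1,\dots,G_r$ and place them side by side, from right to left, with gaps between them. Turn the tiles with even index through $\pi$. Connect $G_i$ to $G_{i+1}$ above the axis for odd $i$, and below it for even $i$. Finally, put some new punctures in each gap, on the same side of the axis as the connection. We call the result a \emph{zigzag}. For odd $r$ it is again a tile.

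\begin{prop}[Zigzag]\label{Zigzag}
For each finite set of tiles there is a constant $C$ with the following property. Let $G_1,\dots,G_r$ belong to this set, and let $s_1,\dots,s_r$ be integers with $s_i-s_{i\pm1}\geq C$ for even $i$. Then there is a zigzag, said to have exponents $s_1,\dots,s_r$, for which
\begin{align*}
A&=\sum_i(-1)^{i-1}q^{s_i}A_i,\\
P&=\sum_{i\ \mathrm{odd}}q^{2s_i}P_i+t\sum_{i\ \mathrm{even}}q^{2s_i}P_i+(1+t)\sum_{i<j}(-1)^{i+j}q^{s_i+s_j}A_iA_j,\\
\Omega&=\sum_{i\ \mathrm{odd}}q^{2s_i}\Omega_i+\sum_{i\ \mathrm{even}}q^{2s_i}\check\Omega_i.
\end{align*}
Here $A_i,P_i,\Omega_i,\check\Omega_i$ are the polynomials of $G_i$. For the set $\{I\}$ one can take $C=1$.
\end{prop}

\begin{proof}
Inside the zigzag, the weights of $G_i$ are its own weights multiplied by a common factor $(-1)^{i-1}q^{s_i}$. The new punctures in the $i$th gap are covered by the connecting arch and by no other arch. This arch runs counterclockwise for odd $i$ and clockwise for even $i$. Hence $(-1)^{i-1}(s_{i+1}-s_i)$ is the number of these punctures plus a constant depending only on $G_i$ and $G_{i+1}$. So the exponents can be prescribed as stated.

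At the midpoint of each connection the tangent vector points to the left and has $\theta=1$. Thus the angles inside an odd tile are unchanged, and those inside an even tile are increased by $1$.

The arc crosses the vertical line through such a midpoint only once. The pairs of points of the arc separated by this line form a connected set, on which the chord has negative real part. Hence $\frac12<\theta<\frac32$ on this set, and $\theta=1$ for any two crossings in different tiles. This proves the formula for $P$. The formula for $\Omega$ follows from \eqref{Om}.
\end{proof}

The last operation is multiplicative. For $k,k'\geq1$ let $Z_{k,k'}$ be the zigzag of three copies of $I$ with exponents $0,k,k-k'$. Its weights are $1,-q^k,q^{k-k'}$, and a direct computation gives
\begin{equation}\label{e}
P(Z_{k,k'})=A(Z_{k,k'})^2-(1-t)\,e_{k,k'},\qquad e_{k,k'}=(1-q^k)(q^{k-k'}-q^k).
\end{equation}

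Given a tile $G$, replace its arc by three close parallel copies, numbered from right to left. Join the first to the second at the top, around $k$ new punctures. Join the second to the third at the bottom, around $k'$ new punctures. The result is a tile, which we denote by $G\cdot Z_{k,k'}$.

\begin{prop}[Tripling]\label{Triple}
For $Z=Z_{k,k'}$ one has
$$
A(G\cdot Z)=A(G)A(Z),\qquad P(G\cdot Z)=P(G)P(Z).
$$
\end{prop}

\begin{proof}
The weights on the three copies are those of $G$ multiplied by $u_1=1$, $u_2=-q^k$ and $u_3=q^{k-k'}$. This proves the first formula.

The angles on the first and third copies are those of $G$, and on the second copy they are increased by $1$. So the pairs of crossings on the same copy contribute $(u_1^2+tu_2^2+u_3^2)P(G)$.

Now consider copies $r<s$. The chord from a point $z$ of copy $r$ to the adjacent point of copy $s$ has angle $\theta(z,z)+\frac12$. This is clear near the ends of the tile, where the picture is that of $Z$, and holds everywhere by continuity. Hence the chord from $z_i$ on copy $r$ to $z_j$ on copy $s$ has angle
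$$
\theta_{ii}+\tfrac12\ \ (j=i),\qquad \theta_{ij}\ \ (j>i),\qquad \theta_{ji}+1\ \ (j<i).
$$
These pairs contribute
$$
(1+t^{-1})\,u_ru_s\Bigl(\sum_iw_i^2t^{\theta_{ii}+\frac12}+(1+t)\sum_{i<j}w_iw_jt^{\theta_{ij}}\Bigr)=(1+t)\,u_ru_s\,P(G).
$$
Adding up all contributions, we obtain $P(Z)P(G)$.
\end{proof}

We shall also use a classical theorem of Poincar\'e and P\'olya.

\begin{prop}[Positivity {\cite[Theorem 56]{HLP}}]\label{Polya}
If a real polynomial $h$ is positive on $[0,\infty)$, then $(1+X)^Lh(X)$ has positive coefficients for all large $L$.
\end{prop}

In particular, a non-zero algebraic number without positive conjugates is a root of a non-zero polynomial with non-negative integer coefficients.

\section{Proof of the main theorems}

We first turn a zero of a meander polynomial into a kernel.

\begin{prop}\label{Kernel}
Suppose that $P(q_0,t)\equiv0$ for a meander with $m$ punctures. Then $\rho_n^{q_0}$ is unfaithful for all $n\geq m+10$.
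\end{prop}

\begin{proof}
Let $V$ be the space of $\rho_n^{q_0}$ over $\C(t)$. All vectors and forms defined over $R$ can be specialized to it.

\emph{Step 1: the action of $\B_5$.} The span $V_5$ of the $x_{ij}$ with $j\le5$ is invariant under $\B_5\subset\B_n$. By \eqref{LKB}, the quotient $V/V_5$ is a direct sum of trivial representations and of copies of the unreduced Burau representation at $q_0$.

The Burau kernel of $\B_5$ is a non-trivial \cite{Big99} normal subgroup meeting the centre trivially. It therefore contains a pseudo-Anosov braid $\gamma_0$ \cite{Iva}. This braid acts trivially on $V/V_5$.

The full twist $z\in\B_5$ acts on $V_5$ by the scalar $t^2q_0^{10}$ \cite[Section 3]{Kra}, and on $V/V_5$ by a matrix not involving $t$. Hence $V=V_5\oplus U$, where $U$ is the sum of the remaining generalized eigenspaces of $z$. The space $U$ is $\B_5$-invariant, so $\gamma_0$ is the identity on $U$.

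For $1\le i<j\le5$, consider the vectors and the forms
$$
\s_{j-1}\cdots\s_{i+1}\,x_{i,i+1},\qquad\qquad \xi_i\,\s_{i+1}\cdots\s_{j-1}.
$$
They are of the form $v_\alpha$ and $\xi_\alpha$, for arcs $\alpha$ that join the $i$th puncture to the $j$th and pass all intermediate punctures on the same side. Call such arcs \emph{monotone}.

By \eqref{LKB}, the ten vectors are triangular in the $x_{ij}$ and form a basis of $V_5$. At $t=0$ the ten forms become
$$
x^*_{ij}+(1-q_0)\sum_{i<l<j}x^*_{il},
$$
so their restrictions to $V_5$ are linearly independent. Each form is an eigenvector of $z$, because $z$ commutes with the corresponding half-twist and the eigenvalue $tq_0^2$ is simple. As the form is non-zero on $V_5$, it vanishes on $U$. Thus $U$ is the common kernel of the ten forms.

\emph{Step 2: two discs.} Make the endpoints of $T$ and $N$ into punctures. Add three punctures near the initial point of $T$, three near one endpoint of $N$, and $n-m-10$ more far away. None of them is covered by an arch.

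Let $Y\supset T$ and $Y'\supset N$ be thin discs, each containing five punctures. Choose braids $g,g'$ carrying the standard five-punctured disc to $Y$ and $Y'$, so that $T$ and $N$ join the fourth puncture to the fifth. Put
$$
\gamma=g\gamma_0g^{-1},\qquad \gamma'=g'\gamma_0g'^{-1},\qquad W=gV_5.
$$

Let $\beta$ be a monotone arc in $Y$ and $\alpha$ a monotone arc in $Y'$. If one of them stays within its cluster of four punctures, then they are disjoint. Otherwise they differ from $T$ and $N$ only inside the clusters, and form a meander with the same polynomial $P$. In both cases Proposition~\ref{Pairing} gives $\xi_\alpha(v_\beta)=0$ at $q=q_0$.

By Step 1, this means that $W\subset g'U$. So $\gamma'$ is the identity on $W$, while $\gamma$ preserves $W$ and is the identity on $V/W$. The group $\Gamma=\langle\gamma,\gamma'\rangle$ therefore acts on both $W$ and $V/W$ through cyclic groups. Its image under $\rho_n^{q_0}$ is solvable.

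\emph{Step 3: the group $\Gamma$ is not solvable.} Otherwise its image in the mapping class group of the punctured sphere is virtually abelian \cite{BLM}, and some powers of $\gamma$ and $\gamma'$ commute there. Their canonical reduction systems, which are $\{\partial Y\}$ and $\{\partial Y'\}$, are then disjoint up to isotopy.

Since $Y$ and $Y'$ contain disjoint sets of punctures, the arcs $T$ and $N$ can then be made disjoint. But they do intersect, and every arch covers a puncture. This contradicts the bigon criterion \cite[Section 1.2]{FM}.
\end{proof}

The next lemma is where negative numbers behave differently from positive ones. Call a tile \emph{admissible} if $P$ involves only the powers $t^{-1},1,t,t^2$. By \eqref{Om}, its polynomial $\Omega$ then involves only $t^{-1},1,t$. Let $E$ be the three-dimensional real vector space with this basis. A set of vectors \emph{positively spans} $E$ if every element of $E$ is a combination of them with non-negative coefficients.

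\begin{lem}\label{Cone}
Let $q_0\in(-1,0)$ be an algebraic number without positive conjugates. Then there are finitely many admissible tiles $G$ whose polynomials $\Omega(G)(q_0,t)$ positively span $E$.
\end{lem}

\begin{proof}
Everything is evaluated at $q=q_0$. Let $\mathcal K\subset E$ be the closed convex cone generated by the polynomials $\Omega(G)$ of all admissible tiles. It suffices to show that $\mathcal K=E$. The tile $I$ gives $1\in\mathcal K$.

Let $G_m$ be the zigzag of $2m+1$ copies of $I$ with exponents $0,1,0,\dots,1,0$. It has
$$
A_m=m+1-mq,\qquad \Omega(G_m)=m+1-mq^2,
$$
so that $P(G_m)/A_m^2\to(1+t)/2$ as $m\to\infty$. The polynomial $P$ of the tile $G_m\cdot Z_{k,k'}$ involves only $1,t,t^2$. By Proposition~\ref{Triple} and \eqref{e},
\begin{equation}\label{Lim1}
\frac{\Omega(G_m\cdot Z_{k,k'})}{A_m^2}\ \longrightarrow\ -(1+t)\,e_{k,k'}.
\end{equation}
Now $e_{1,1}=(1-q)^2>0$ and $e_{2,1}=q(1-q)(1-q^2)<0$. Hence $\pm(1+t)\in\mathcal K$.

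Next, let $G$ be any tile whose polynomial $P$ involves only $1,t,t^2$. For large $M$, take the zigzag of $I,G^*,I$ with exponents $0,M,0$, and reflect it. By Propositions \ref{Mirror} and~\ref{Zigzag}, the resulting tile has
\begin{align*}
A&=2-q^{-M}A(G),\\
P&=2+t^{-1}q^{-2M}P(G)+(1+t^{-1})\bigl(1-2q^{-M}A(G)\bigr).
\end{align*}
It is admissible. Multiplying its polynomial $\Omega$ by $q^{2M}>0$ and letting $M\to\infty$, we find that
\begin{equation}\label{Lim2}
t^{-1}\bigl(\Omega(G)+(1+t)A(G)^2\bigr)\in\mathcal K.
\end{equation}
For $G=I$ this gives $2t^{-1}+1\in\mathcal K$.

Finally, choose a polynomial $h=X^{s_1}+\dots+X^{s_r}$, $r\geq1$, with $h(q_0)=0$; repeated exponents are allowed. Put $H=G_m\cdot Z_{1,1}$, and let $G$ be the zigzag of $H,I,H,\dots,I,H$ with exponents $s_1,M,s_2,\dots,M,s_r$. Its polynomial $P$ involves only $1,t,t^2$, and
$$
A(G)=-(r-1)q^M,\qquad \Omega(G)=h(q^2)\,\Omega(H)-(r-1)q^{2M}.
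$$
Since $h(q^2)>0$, letting $M\to\infty$ in \eqref{Lim2} gives $t^{-1}\Omega(H)\in\mathcal K$. Letting $m\to\infty$ and using \eqref{Lim1}, we obtain $-(t^{-1}+1)\in\mathcal K$.

The vectors $1$, $2t^{-1}+1$ and $-(t^{-1}+1)$ positively span the plane with basis $t^{-1},1$. Together with $\pm(1+t)$, they positively span $E$.
\end{proof}

We can now construct the meanders.

\begin{prop}\label{Construct}
If $q_0=1$, or if $q_0\neq 0$ is algebraic without positive conjugates, then $q_0\in\Sigma_\infty$.
\end{prop}

\begin{proof}
For a root of unity this follows from Example~\ref{Bump}. Assume from now on that $q_0$ is not a root of unity, and put $K=\Q(q_0)$.

\emph{Step 1: chains.} Fix finitely many pairs of tiles $(U_j,D_j)$, and an integer $M\geq C$, where $C$ is the constant of Proposition~\ref{Zigzag} for these tiles. Put
$$
A_j=A(U_j)-q^MA(D_j),\qquad \Omega_j=\Omega(U_j)+q^{2M}\check\Omega(D_j).
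$$
Let $g_j$ be polynomials with non-negative integer coefficients, not all zero. For each monomial $X^s$ of $g_j$, counted with multiplicity, take a copy of the pair $U_j,D_j$ with exponents $s,s+M$. Arrange all these pairs in order of non-increasing $s$. The condition of Proposition~\ref{Zigzag} is satisfied, and we get a meander with
\begin{equation}\label{Chain}
A=\sum_jg_j(q)\,A_j,\qquad \Omega=\sum_jg_j(q^2)\,\Omega_j.
\end{equation}
By \eqref{Om}, it suffices to make both sums vanish at $q_0$.

If $K$ has no real embedding, then neither $q_0$ nor $q_0^2$ has a positive conjugate. By Proposition~\ref{Polya} there is a non-zero $g$ with non-negative integer coefficients and $g(q_0)=g(q_0^2)=0$. The single pair $(I,I)$ then solves the problem. So assume that $K$ has a real embedding.

\emph{Step 2: the choice of tiles.} For each real embedding $\iota$ of $K$, the number $\iota(q_0)$ is negative and different from $-1$.
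\begin{itemize}
\item If $\iota(q_0)>-1$, apply Lemma~\ref{Cone} to $\iota(q_0)$, and take the pairs $(G,I)$.
\item If $\iota(q_0)<-1$, apply Lemma~\ref{Cone} to $\iota(q_0)^{-1}$, and take the pairs $(I,G^*)$.
\end{itemize}
Let $(U_j,D_j)$, $j=1,\dots,r$, be the list of all these pairs. By Proposition~\ref{Mirror}, the corresponding polynomials $\Omega_j$ are
$$
\Omega(G)(q,t)-q^{2M}\qquad\text{and}\qquad 1-q^{2M}\,\Omega(G)(q^{-1},t^{-1}),
$$
respectively. All of them involve only $t^{-1},1,t$.

Evaluate the pairs chosen for $\iota$ at $q=\iota(q_0)$, and let $M\to\infty$. In the first case $\Omega_j$ tends to $\Omega(G)(q,t)$. In the second case $q^{-2M}\Omega_j$ tends to $-\Omega(G)(q^{-1},t^{-1})$. Positive spanning is an open condition. Hence we can fix $M\geq C$ so large that, for every real embedding $\iota$, the vectors $\Omega_j(\iota(q_0),t)$, $j=1,\dots,r$, positively span $E$. In particular, they satisfy a linear relation in which all $r$ coefficients are strictly positive.

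\emph{Step 3: a totally positive relation.} The relations
\begin{equation}\label{Rel}
\sum_j\lambda_j\,\Omega_j(q_0,t)=0,\qquad \lambda_j\in K,
\end{equation}
form a $K$-subspace $\Lambda\subset K^r$. For each real embedding, $\Lambda\otimes_\iota\R$ contains a vector with positive coordinates, by Step 2. By weak approximation, there is a relation \eqref{Rel} in which every $\lambda_j$ is positive under every real embedding.

\emph{Step 4: non-negative coefficients.} We have $\Q(q_0^2)=K$. Otherwise $-q_0$ would be conjugate to $q_0$, and a negative conjugate of $q_0$ would give a positive one. So $\lambda_j=h_j(q_0^2)$ for some $h_j\in\Q[X]$.

Let $f_2$ be the minimal polynomial of $q_0^2$. Its positive roots are the numbers $\iota(q_0)^2$ with $\iota$ real, so $h_j$ is positive at all of them. Adding to $h_j$ a large multiple of $(1+X)^{\deg h_j}f_2^2$, we may assume that $h_j$ is positive on $[0,\infty)$. The monic minimal polynomial $f$ of $q_0$ is also positive there.

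By Proposition~\ref{Polya}, for suitable positive integers $d$ and $L$, all the polynomials
$$
g_j=d\,(1+X)^L\,f\,h_j
$$
have positive integer coefficients. They satisfy $g_j(q_0)=0$, and $g_j(q_0^2)$ is $\lambda_j$ times a factor independent of $j$. By \eqref{Rel}, both sums in \eqref{Chain} vanish at $q_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Zeros}]
The kernel of $\rho_n^{q_0}$ depends only on the ideal of integer polynomials vanishing at $q_0$. It is therefore the same for conjugate algebraic numbers, and the same for all transcendental numbers. By \cite[Section 3]{Kra}, replacing $(q,t)$ by $(q^{-1},t^{-1})$ amounts, up to conjugation, to composing with the automorphism $\s_k\mapsto\s_k^{-1}$. So $\rho_n^{q_0}$ and $\rho_n^{1/q_0}$ are faithful simultaneously.

Suppose that $q_0$ is transcendental, or has a positive conjugate different from $1$. By these remarks we may assume that $q_0\in(0,1)$, and Krammer's theorem shows that $\rho_n^{q_0}$ is faithful for all $n$. By Proposition~\ref{Kernel}, $q_0\notin\Sigma_\infty$.

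Every other $q_0\in\C^*$ belongs to $\Sigma_\infty$ by Proposition~\ref{Construct}. By Proposition~\ref{Kernel}, $\rho_n^{q_0}$ is then unfaithful for all large $n$.
\end{proof}

\section{Discussion}

We close with some remarks on the scope of the result and on what it leaves open.

$\bullet$ The proof of Proposition~\ref{Kernel} works for $q_0$ in any field. In characteristic $p$, the chain \eqref{Chain} with the single pair $(I,I)$, $M=1$ and the constant polynomial $g=2p$ has $P=0$. So over an arbitrary field, the representations $\rho_n^{q_0}$ are all faithful exactly when the field generated by $q_0$ has an ordering in which $0<q_0\neq1$. This is a precise form of Krammer's comment on inequalities.

$\bullet$ The number of strands in our construction depends on $q_0$. For $q_0=2i$, take the pair $(I,I)$, $M=1$ and $g=(X^2+4)(X+4)$. The meander has $52$ punctures, so $\rho_n^{2i}$ is unfaithful for $n\geq62$. We do not know whether one value of $n$ works for all $q_0\in\Sigma_\infty$. Theorem~\ref{Main} does not classify the faithful values for a fixed $n$. In particular, the arithmetic description of the poles of $q$-rationals asked for in \cite{MGOV} remains open.

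$\bullet$ Throughout, $t$ was a formal variable. We have not classified the specializations in which $t$ is algebraic over $\Q(q)$. Theorem~\ref{Main} only shows that none of those with $q\in\Sigma_\infty$ can be faithful for all $n$.

$\bullet$ For fixed $n$, our result suggests looking for faithful numerical specializations among real pairs with $0<q<1$ and $t>0$ small in terms of $n$ and $q$. If such a pair could be found in algebraic units, restriction of scalars would embed $\B_n$ in a general linear group over $\Z$. We have not been able to prove this for general $n$.

\end{document}
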